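# Convergence of the Revised Iterative Solution for the Ground State of the Double-Well Potential

Claude

*Autonomous unpublished manuscript*

**Abstract**

Zhao's $\tau$-iteration computes the logarithm of a ground state wave function from one fixed Green function. For the double-well potential $\frac12g^2(x^2-1)^2$ we prove that it converges for every $g\ge1/20$, with an explicit error bound, and that it diverges for sufficiently small $g$. A modified trial function restores convergence, so that all $g>0$ are covered. For a general trial function, the spectrum of the linearized iteration is determined exactly by the complex zeros of an overlap integral.

PACS: 03.65.Ge

Key words: iterative solution, convergence, double-well potential

## 1. Introduction

The quartic double well
$$V(x)=\tfrac12g^2(x^2-1)^2,\qquad g>0,\tag{1.1}$$
is a standard test of non-perturbative methods, because the expansion of its ground state in $1/g$ diverges and misses the tunnelling.

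Friedberg, Lee, Zhao and Cimenser [1] gave a convergent iteration for the ratio $f=\psi/\phi$ of the wave function to a trial function. By the hierarchy theorem [1,2], this $f$-iteration converges when the perturbing potential is positive and decreases to zero. For their trial function $\phi_{ev}$ this requires $g\ge1$. For large $g$, a half-line version was shown in [3] to converge like a series in $1/g$.

Zhao [4] iterated $\tau=-\ln f$ instead, which needs one integration per step in place of two. The tables of [4] indicate convergence for $0.05\le g\le8$, including values at which the $f$-iteration is unstable. The proof of convergence, and the general condition for it, were left open. The method has since been applied to other potentials [5], but we know of no proof. Related work concerns different schemes: the logarithmic perturbation series [6], iterations that renew the linear operator at each step [7], and the $\delta$-expansion [8].

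Here we prove the following.

1. With $\phi_{ev}$, the $\tau$-iteration converges geometrically for all $g\ge1/20$. For large $g$ the asymptotic ratio is $O(g^{-3/2})$.
2. With $\phi_{ev}$ and sufficiently small $g$, it diverges.
3. With a modified trial function, it converges for all $0<g\le1$.
4. In general, the exact solution is stable if $\int\phi^{2-2\zeta}\psi^{2\zeta}dx$ has no zero in $|\zeta|\le1$. It is unstable if there is a zero in $|\zeta|<1$.

Section 2 gives the general criteria, and Section 3 applies them to (1.1). The limits of large and small $g$ are treated in Section 4. Two appendices supply the required bounds. Every decimal in the proofs is an elementary expression rounded in the safe direction, and no numerical solution is used.

## 2. Green Function and Conditions for Convergence

Let $H=-\frac12\frac{d^2}{dx^2}+V$ with $V$ even, and let $\psi,E$ be its ground state and energy. We work on $x\ge0$. A trial function is a positive, square-integrable $C^1$ function with $\phi'(0)=0$ and
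$$(H+w)\phi=E_0\phi,$$
where $w$ is bounded and piecewise smooth. Take $\phi(0)=\psi(0)=1$ and write
$$\psi=\phi e^{-\tau},\quad E=E_0-\mathcal E,\quad y=\tau',\quad b=-\phi'/\phi,\quad\omega=E_0-w.$$
Then
$$y'=2by+y^2+2(w-\mathcal E),\qquad y(0)=0.\tag{2.1}$$

Let $p=\phi^2/\int_0^\infty\phi^2$, $P=\int_0^xp$ and $Q=1-P$, and define
$$\alpha=\frac Pp,\qquad\beta=\frac Qp,\qquad m=\frac{2PQ}p=\frac2{\alpha^{-1}+\beta^{-1}},\qquad M=\sup m.$$
We assume that $M<\infty$ and that $y$ is bounded and integrable.

Denote by $\langle F\rangle$, $\langle F\rangle_<$ and $\langle F\rangle_>$ the averages of $F$ with weight $p$ over $[0,\infty)$, $[0,x]$ and $[x,\infty)$. The differentiated Green function of [4] is
$$KF(x)=\frac2{p(x)}\int_0^xp\,(F-\langle F\rangle)=m(x)\big(\langle F\rangle_<-\langle F\rangle_>\big).\tag{2.2}$$
In particular $|KF|\le m\operatorname{osc}F$, where $\operatorname{osc}=\sup-\inf$. This bound is familiar from Stein's method in probability.

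Eq. (2.1) gives $y=K(w+\frac12y^2)$ and $\mathcal E=\langle w+\frac12y^2\rangle$. The $\tau$-iteration, Eqs. (3.22) and (3.24) of [4], is
$$y_0=0,\qquad y_n=K\big(w+\tfrac12y_{n-1}^2\big),\qquad\mathcal E_n=\big\langle w+\tfrac12y_{n-1}^2\big\rangle.\tag{2.3}$$
Its error $e_n=y_n-y$ obeys
$$e_{n+1}=Le_n+\tfrac12K(e_n^2),\qquad Lz=K(yz).\tag{2.4}$$
We use the Banach space $X$ of continuous functions with $\|z\|=\sup|z|/m<\infty$.

**Theorem 1.** *Suppose $|y|\le A$, and put*
$$\Lambda=\sup_x\big(\langle m|y|\rangle_<+\langle m|y|\rangle_>\big)\le2MA,\qquad q=\Lambda+\tfrac14(MA)^2.$$
*If $q<1$, then for $n\ge1$ both $\|y_n-y\|$ and $|\mathcal E_n-\mathcal E|$ are at most $\frac12A^2q^{n-1}$.*

*Proof.* Since $e_1=-\frac12K(y^2)$, we have $\|e_1\|\le\frac12A^2$. By (2.2) and (2.4),
$$\|e_{n+1}\|\le\big(\Lambda+\tfrac12M^2\|e_n\|\big)\|e_n\|.$$
By induction the bracket never exceeds $q$. The same right side bounds $|\mathcal E_{n+1}-\mathcal E|=|\langle ye_n+\frac12e_n^2\rangle|$, because $\langle m|y|\rangle\le\Lambda$. Finally, $|\mathcal E_1-\mathcal E|=\frac12\langle y^2\rangle$. ∎

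The linear part of (2.4) can be solved exactly. Introduce the entire function
$$Z(\zeta)=\langle e^{-2\zeta\tau}\rangle\propto\int_0^\infty\phi^{2-2\zeta}\psi^{2\zeta}dx.$$

**Theorem 2.** *The nonzero spectrum of $L$ on complex $X$ consists of the eigenvalues $1/\zeta$ with $Z(\zeta)=0$. Let $r$ be the spectral radius.*

*(a) If $r<1$, the iteration converges from all starting points near $y$, and every sequence converging to $y$ in $X$ has $\limsup\|e_n\|^{1/n}\le r$.*

*(b) If $r>1$, the fixed point $y$ is unstable.*

*(c) $r\le\frac2\pi\operatorname{osc}\tau$.*

*Proof.* To solve $z-\zeta Lz=h$, put $u=Lz$ and $c=\langle yz\rangle$, so that $z=h+\zeta u$. Then $(pu)'=2p(yz-c)$, which is
$$\big(pe^{-2\zeta\tau}u\big)'=2pe^{-2\zeta\tau}(yh-c).\tag{2.5}$$
The function $pu$ must vanish at $0$ and at $\infty$. This is possible exactly when
$$c\,Z(\zeta)=\langle e^{-2\zeta\tau}yh\rangle.$$
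If $Z(\zeta)\ne0$, this determines $c$ and $u$ uniquely. Integrating (2.5) from either end gives $|u|\le C\|h\|\min(\alpha,\beta)\le C\|h\|m$. Hence $1-\zeta L$ is invertible. If $Z(\zeta)=0$, the choice $h=0$, $c=1$ gives an eigenfunction.

The remainder in (2.4) has norm at most $\frac12M^2\|e_n\|^2$. Part (a) follows by using an equivalent norm in which $\|L\|$ is arbitrarily close to $r$. Part (b) is the standard theorem that the origin is unstable for a map $z\mapsto Lz+O(\|z\|^2)$ of a Banach space when $L$ has spectral radius greater than 1 [9].

If $2|\zeta|\operatorname{osc}\tau<\pi$, all values of $e^{-2\zeta\tau}$ lie in one open half-plane bounded by a line through 0. Thus $Z(\zeta)\ne0$, which gives (c). ∎

So the exact solution is stable whenever $\sup f/\inf f<e^{\pi/2}$, whatever the sign or shape of $w$. The constant is optimal. Let $\tau$ approach a step of height $\Delta$ at the median of $p$, with $V$ defined accordingly. Then $Z\to\frac12(1+e^{-2\zeta\Delta})$, whose nearest zeros are $\pm i\pi/(2\Delta)$.

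To bound $y$ we use a Wronskian comparison of the kind underlying the hierarchy theorem. For a bounded, continuous, piecewise smooth function $\ell$, put
$$\rho=\phi\psi\,e^{-\int_0^x\ell},\qquad\Omega=\omega-b\ell-\tfrac12\ell^2+\tfrac12\ell'.$$
Then (2.1) gives
$$\big(\rho(\ell-y)\big)'=2\rho(\Omega-E).\tag{2.6}$$
In all our applications $\rho(\ell-y)\to0$ at infinity.

**Lemma 3.** *(a) If $y(x_0)\ge\ell(x_0)$ and $\Omega$ increases on $(x_0,\infty)$, then $y\ge\ell$ there.*

*(b) Suppose $y(x_0)\le\ell(x_0)$, but $y>\ell$ somewhere beyond $x_0$. Then there is $x_1>x_0$ with $\Omega(x_1-)\le E\le\Omega(x_1+)$, and with $\Omega'(x_1)\ge0$ if this derivative exists. When $x_0=0$,*
$$\ell(0)<2\int_0^{x_1}\rho\,(E-\Omega)\,dx.\tag{2.7}$$

*Proof.* In (a), Eq. (2.6) shows that $\rho(\ell-y)$ first decreases and then increases, either stage possibly being absent. It starts nonpositive and tends to zero. In (b), take for $x_1$ a point where $\rho(\ell-y)$ attains its negative minimum. ∎

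## 3. Convergence for the Double-Well Potential

Throughout, put
$$v=\frac1{1+x},\quad s=1-x^2,\quad\sigma=x-\frac{x^3}3,\quad\chi=\cosh g\sigma+\frac{\sinh g\sigma}g.$$
Up to normalization, the trial function (3.9) of [4] is $\phi_{ev}=v\chi$ on $[0,1]$, continued as a multiple of $ve^{g\sigma}$ for $x>1$. It has $E_0=g$. Let $k=d\ln\chi/d\sigma$ for $x<1$, and $k=g$ for $x>1$. Then
$$b=v-sk,\qquad\omega=k-v^2.\tag{3.1}$$
On $[0,1]$,
$$\frac{dk}{d\sigma}=g^2-k^2=\frac{g^2-1}{\chi^2},\qquad k(0)=1.\tag{3.2}$$
The following facts hold on $[0,1]$.

(i) $k$ lies between 1 and $g$. Differentiating (3.2) once and twice in $g^2$ shows that $k$ is increasing and concave in $g^2$. In particular $k\ge1/(1+\sigma)\ge v$.

(ii) Since $\omega\ge0$, we have $\phi''\le g^2\phi$. Hence $-b\le g\tanh gx$ and $\phi\le\cosh gx$.

(iii) For $g\ge1$, $k$ is increasing and concave in $x$, so $b$ is convex. Moreover $\omega$ increases on the whole half-line, so Lemma 3(a) gives $y\ge0$ everywhere.

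(iv) For $g\le1$, comparison with $g=1$ and $g=0$ gives
$$-\tfrac16\le x^2-xv\le b\le x^2v\le\tfrac x2.$$
The same comparison, applied to $\phi(x)/\phi(1)=\exp\int_x^1b$, gives $1\le\phi(x)/\phi(1)\le\frac65$. Thus $1\le\alpha(1)\le1.44$.

For $g\le1$ we also introduce
$$\phi_*=\frac{e^{g\sigma}}{1+gx},\qquad E_0=1,\qquad w_*=\frac{1-g^2}{1+gx}+\frac{g^2}{(1+gx)^2}.\tag{3.3}$$
An adjustable length in the prefactor is a device already used in [3]. Here it is fixed by $\phi_*'(0)=0$, and $\phi_*=\phi_{ev}$ at $g=1$. Since $w_*$ decreases, $y\ge0$ for this trial function too.

For both trial functions $b\sim gx^2$ at infinity, so $m=O(x^{-2})$. Integrating (2.6) from infinity with $\ell=0$ gives $y=O(x^{-2})$. The assumptions of Section 2 therefore hold.

**Theorem 4.** *Take $\phi=\phi_{ev}$ with $g\ge1/20$, or $\phi=\phi_*$ with $0<g\le1$. Then for all $n\ge1$ and $x\ge0$,*
$$|\mathcal E_n-\mathcal E|\le0.37\,(0.99)^{n-1},\qquad|y_n(x)-y(x)|\le0.37\,(0.99)^{n-1}m(x).$$
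*Consequently $\phi e^{-\tau_n}/\psi\to1$ uniformly on the whole line, where $\tau_n=\int_0^xy_n$.*

*Proof.* Appendices A and B establish the bounds in Table 1.

**Table 1.** Upper bounds on $M$ and on $|y|$

| Trial function | Range | $M\le$ | $A$ |
|---|---|---|---|
| $\phi_{ev}$ | $g\ge3$ | $1/1.85$ | $0.86$ |
| $\phi_{ev}$ | $2\le g\le3$ | $1/1.54$ | $0.72$ |
| $\phi_{ev}$ | $1\le g\le2$ | $1/1.3$ | $0.6$ |
| $\phi_{ev}$ | $1/5\le g<1$ | $1/0.9$ | $0.42$ |
| $\phi_*$ | $0<g\le1$ | $g^{-1/3}/1.3$ | $0.6\,g^{1/3}$ |
| $\phi_{ev}$ | $1/20\le g\le1/5$ | $1.621$ | $0.42$ |

In the first five rows $MA<0.4676$, so $q<0.99$.

For the last row the appendices also give $P(1)\ge\frac12$ and
$$m\le1.22,\quad|y|\le0.42x\quad(x\le1);\qquad mv\le0.61,\quad|y|\le0.84v\quad(x\ge1).\tag{3.4}$$
Thus $m|y|\le a\min(x,1)$ with $a=0.5124$, and $\langle m|y|\rangle_>\le a$.

For $x\le1$, the weight $p$ varies on $[0,x]$ by a factor of at most $1.44$. The mean of the coordinate there is therefore below $0.7x$, and $\langle m|y|\rangle_<\le0.7a<0.3612$.

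For $x\ge1$, use $pm=2PQ\le\frac12$ to get $\int_0^1pm|y|\le0.105$. Then
$$\langle m|y|\rangle_<\le a-\frac{aP(1)-0.105}{P(x)}\le\frac a2+0.105=0.3612.$$
Hence $q\le0.8736+0.1159<0.99$.

Theorem 1 now applies in every row, with $\frac12A^2<0.37$. The last assertion follows because $m$ is integrable. ∎

## 4. Limiting Cases and Discussions

The ratio $0.99$ is a uniform guarantee. The asymptotic ratio is controlled by Theorem 2, and it becomes small in the tunnelling regime.

**Theorem 5.** *For $\phi_{ev}$, $r=O(g^{-3/2})$ as $g\to\infty$. Hence $\limsup_n|\mathcal E_n-\mathcal E|^{1/n}=O(g^{-3/2})$.*

*Proof.* Let $g$ be large. We know that $0\le y\le0.86$ and $\mathcal E>0$. On $[2/g,1/4]$ we have $y+2b\le-g$ and $w\le1+2ge^{-3gx/2}$. So (2.1) gives
$$y'\le-gy+2+4ge^{-3gx/2},$$
and therefore $y\le2/g+15e^{-gx}$ on $[0,1/4]$.

Now take $\ell=10/g$ for $x\le1$ and $\ell=20v/g$ for $x>1$. For $1/4\le x\le1$, both $g-k$ and $k'$ are exponentially small. Eqs. (B.1) and (B.2) then show that $\Omega'<0$ for $x>1/4$, with a downward jump at $x=1$. By Lemma 3(b), $y\le10/g$ for $x\ge1/4$.

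It follows that $|\tau(x)-\tau(1)|\le C|x-1|/g$ for all $x\ge0$. Also $p\le C\sqrt g\,e^{-g(x-1)^2}$. Thus, for $|\zeta|\le\kappa g^{3/2}$,
$$|e^{2\zeta\tau(1)}Z(\zeta)-1|\le C\int_{-\infty}^\infty e^{-t^2}\big(e^{2C\kappa|t|}-1\big)\,dt.$$
The right side is below 1 for a small fixed $\kappa$, so $Z$ has no zero in this disc. ∎

In the opposite limit, some restriction on $g$ is necessary.

**Theorem 6.** *For $\phi_{ev}$ and all sufficiently small $g>0$, $\sup|y_n|\to\infty$ and the sequence $\mathcal E_n$ is unbounded.*

*Proof.* Put $Y_n=\sup|y_n|$ and $S_n=\operatorname{osc}(w+\frac12y_{n-1}^2)$. For $g\le1/4$ we have $-\frac34\le w\le\frac14$, so $S_1\le1$.

On $x>1$, $\beta\le1+x$ and $\beta\le1/(2g(x^2-1))$. With $m\le2\beta$ this gives $|b|m\le3$. The same bound holds on $[0,1]$ by (iv) and $m\le1/(2p)$. Consequently
$$|y_n|\le mS_n,\qquad|y_n'|\le8S_n.$$

First, $Y_1\to\infty$ as $g\to0$. Indeed $\mathcal E_1=g-\frac12\langle b^2\rangle-\langle V\rangle\le-c_0$ for a fixed $c_0>0$, since $b$ and $p$ stay bounded below on $[1,2]$. For $x>1$ we have $w>0$, so $y_1\le-2c_0\beta$. Finally, $\beta(x)\to1+x$ for each fixed $x>1$.

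Next suppose $Y_n^2\ge128$. Since $y_n(0)=0$, there are two intervals of length $h=Y_n/(64S_n)$ on which, respectively,
$$|y_n|\ge\tfrac78Y_n\qquad\text{and}\qquad\tfrac14Y_n\le|y_n|\le\tfrac12Y_n.$$
On both of them $|b|\le3/m\le12S_n/Y_n$. Average the equation
$$y_{n+1}'-2by_{n+1}=y_n^2+2w-2\mathcal E_{n+1}$$
over each interval and subtract. The result is
$$\tfrac12Y_n^2\le\tfrac{33}{64}Y_n^2-2\le304\,Y_{n+1}S_n/Y_n.$$
Put $R_n=Y_n^2/S_n$. Since $S_{n+1}\le Y_n^2$,
$$Y_{n+1}\ge R_nY_n/608,\qquad R_{n+1}\ge(R_n/608)^2.$$
For small $g$ we have $R_1\ge Y_1^2>2\cdot608^2$, and both sequences tend to infinity.

Suppose finally that $|\mathcal E_n|\le C$ for all $n$. Choose $x_0$ so that $2\beta(C+\frac32)\le1$ on $[x_0,\infty)$. By induction $|y_n|\le1$ there, so for large $n$ the maximum of $|y_n|$ lies in $[0,x_0]$. Taking the first interval to start at this maximum gives
$$\langle y_n^2\rangle\ge\text{const}\cdot Y_n^2\min(h,1)\to\infty.$$
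This contradicts $\mathcal E_{n+1}=\mathcal E_1+\frac12\langle y_n^2\rangle$. ∎

Thus boundedness of the first correction $y_1$, the criterion used in [6] for the perturbation series, does not suffice for the $\tau$-iteration. The failure comes from the factor $1/(1+x)$ in $\phi_{ev}$. It varies on a unit scale, whereas $\psi$ is flat on the scale $g^{-1/3}$. The choice (3.3) removes this mismatch.

Since $Z>0$ on the real axis, $L$ has no nonzero real eigenvalue. This is consistent with the small overshoots in Table 1 of [4].

We have not located the boundary between convergence and divergence for $\phi_{ev}$ below $g=1/20$. Nor do we treat the auxiliary solution $\psi_+$ of [4], or more than one dimension.

## Reference

1. R. Friedberg, T. D. Lee, W. Q. Zhao and A. Cimenser, Ann. Phys. 294 (2001) 67.
2. R. Friedberg and T. D. Lee, Ann. Phys. 308 (2003) 263; Ann. Phys. 316 (2005) 44, quant-ph/0407207.
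3. R. Friedberg, T. D. Lee and W. Q. Zhao, quant-ph/0510193.
4. W. Q. Zhao, *Revised Iterative Solution of Ground State of Double-Well Potential*, quant-ph/0408055; see also quant-ph/0310138.
5. W. Q. Zhao, arXiv:0802.2606.
6. A. V. Turbiner, math-ph/0506033.
7. C. K. Au, G. W. Rogers and Y. Aharonov, *Convergent perturbation expansion for the anharmonic oscillator*, Phys. Lett. A (1983); R. Krivec and V. B. Mandelzweig, physics/0112024.
8. A. Duncan and H. F. Jones, Phys. Rev. D 47 (1993) 2560; R. Guida, K. Konishi and H. Suzuki, Ann. Phys. 249 (1996) 109.
9. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Springer (1981), Theorem 5.1.5.

## Appendix A. Bounds on $m$

Put $\gamma_-=\alpha^{-1}+b$, $\gamma_+=\beta^{-1}-b$ and $W=b^2+b'$. Then
$$\gamma_-'=W-\gamma_-^2,\quad\gamma_+'=\gamma_+^2-W,\quad m=\frac2{\gamma_-+\gamma_+},\quad\frac{m'}m=\gamma_--\gamma_+.$$
At a maximum point $x_M$ of $m$, therefore, $\gamma_-=\gamma_+=1/M$. We use two observations.

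**(a)** *If $\eta>0$ is linear and $\eta^2-\eta'\le W$ on $[x_0,\infty)$, then $\gamma_+\ge\eta$ there.*

Indeed $(\gamma_+-\eta)'\le(\gamma_++\eta)(\gamma_+-\eta)$, and $\gamma_+\ge b>\eta$ for large $x$.

**(b)** *If $b$ is convex on $[0,x_M]$, then $M\le\frac65x_M$.*

Put $\lambda=-x_Mb(x_M)$. Convexity and $b(0)=0$ give
$$\alpha(x_M)\le x_MJ,\qquad J=\int_0^1e^{-\lambda(1-t^2)}dt.$$
Hence $x_M/M\ge\max(\lambda,1/J-\lambda)$. This is at least $\frac56$ if $\lambda\ge\frac56$. It is at least 1 if $\lambda\le0$, since then $J\le e^{-\lambda}$.

For $0<\lambda<\frac56$, use $e^{-t}\le1-t+t^2/2-t^3/8$ on $[0,1]$ to get
$$(\lambda+\tfrac56)J\le\tfrac56+\tfrac49\lambda-\tfrac49\lambda^2+\tfrac{23}{105}\lambda^3-\tfrac2{35}\lambda^4.$$
This polynomial increases on $[0,\frac56]$ and ends below $0.995$, which proves (b).

For $\phi_{ev}$, Eqs. (3.1) and (3.2) give
$$W=(4x-2)k+s^2(2k^2-g^2).$$
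For $x=1+t>1$ this is
$$W=g(2+4t)+g^2t^2(2+t)^2.\tag{A.1}$$

**The range $g\ge1$.** We claim that
$$W\ge(x+c)^2-1\qquad(x\ge\tfrac12),\tag{A.2}$$
with $c=0.7,\ 1,\ 1.4$ for $g\ge1,\ 2,\ 3$ respectively. For $x>1$, compare coefficients with (A.1).

On $[\frac12,1]$ we have $\chi^2\ge e^{11/12}>2$. So both $k$ and
$$2k^2-g^2=1+(g^2-1)(1-2/\chi^2)$$
increase with $g$ and with $x$. In the three cases these two quantities are at least $(1,1)$, $(1.79,2.4)$ and $(2.8,6.6)$. Using $s^2\ge\frac94(1-x)^2$, the difference of the two sides of (A.2) is at least
$$1.25x^2-1.9x+0.76,\quad4.4x^2-5.64x+1.82,\quad13.85x^2-21.3x+8.29,$$
respectively. All three discriminants are negative.

For $g\ge3$, (A.2) extends to $[0.45,0.5]$. There $\chi^2>5$, so
$$W\ge\tfrac9{16}(0.6g^2+0.4)-0.2g>1.9^2-1.$$

Take $x_0=0.6,\ 0.54,\ 0.45$ in the three cases. Apply (b) if $x_M\le x_0$, and (a) with $\eta=x+c$ otherwise. This gives $1/M\ge1.3,\ 1.54,\ 1.85$.

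**The function $\phi_*$.** Use the coordinate $z=g^{1/3}x$, and put $\delta=g^{2/3}$, $\nu=1/(1+\delta z)$. In these units
$$b=z^2-\delta^2z\nu,\qquad b'=2z-\delta^2\nu^2,\qquad\omega'=(1-\delta^3)\nu^2+2\delta^3\nu^3.\tag{A.3}$$
Thus $b$ is convex, and $b,b'$ are at least their values for $g=1$. The latter $b$ is positive for $z\ge0.62$, so (A.2) holds there with $c=0.7$. Now (a) and (b) give $M\le1/1.3$ in these units.

**The range $1/20\le g<1$.** By (A.1), observation (a) applies on $x=1+t\ge1$ and gives
$$\gamma_+\ge0.5+0.15t\quad(g\ge\tfrac1{20}),\qquad\gamma_+\ge0.9+0.41t\quad(g\ge\tfrac15).$$
In particular $\beta(1)\le1$, so $P(1)\ge\frac12$ by (iv). On $[0,1]$,
$$m\le\frac1{2p(1)}=\frac{\alpha(1)+\beta(1)}2.$$
This is at most $1.22$, and at most $1.08$ if $g\ge1/5$. Hence $M\le1/0.9$ for $g\ge1/5$.

Next, $\gamma_-(1)\ge43/36$, and $(1/\gamma_-)'\le1$ for $x>1$. So $1/\gamma_-\le t+0.838$. At a critical point of $m$ beyond 1,
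$$m\le\min\Big(t+0.838,\ \frac1{0.5+0.15t}\Big)\le1.621,$$
as one sees by splitting at $t=0.78$.

At a critical point of $mv$ beyond 1 we have $\gamma_--\gamma_+=v$, so
$$\frac1{mv}=(2+t)\gamma_++\tfrac12=(2+t)\gamma_--\tfrac12.$$
The first expression is at least $1.64$ for $t\ge0.17$, and the second is at least $1.64$ for $t\le0.17$. Since also $mv\le0.61$ at $x=1$, we obtain $mv\le0.61$ for all $x\ge1$.

## Appendix B. Bounds on $\tau'$

For $\phi_{ev}$, the choices $\ell=A$ and $\ell=cv$ give respectively
$$\Omega=k(1+As)-v^2-Av-\tfrac12A^2,\tag{B.1}$$
$$\Omega=g-cg(x-1)-\tfrac12(c+1)(c+2)v^2\qquad(x>1).\tag{B.2}$$

**The range $g\ge1$.** We distinguish three cases:

- I: $1\le g\le2$ and $A=0.6$.
- II: $2\le g\le3$ and $A=0.72$.
- III: $g\ge3$ and $A=0.86$.

We first need upper bounds $E\le\bar E$. The Rayleigh quotients of $(3+4x^2)e^{-x^2}$ and $(1+4x^2)e^{-4x^2/3}$ give
$$\bar E=\tfrac5{18}+\tfrac{29}{96}g^2\quad(\mathrm I),\qquad\bar E=0.548+0.231g^2\quad(\mathrm{II}).$$

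In case III we may take $\bar E=g-\frac14$. To see this, note that $k\le g$ implies
$$\frac{p(1-t)}{p(1)}\ge\frac{4e^{-2gt^2}}{(2-t)^2}\quad(0\le t\le1),\qquad\frac{p(1+t)}{p(1)}\le\frac{4e^{-2gt^2}}{(2+t)^2}\quad(t\ge0).$$
The two rational factors differ by at least $2t$ on $[0,1]$. Hence
$$\langle1-x\rangle\ge p(1)e^{-2g}\Big(\frac23-\frac1{4g}\Big)>0.$$
Jensen's inequality now gives $\mathcal E\ge\langle v^2\rangle\ge\frac14$.

Take $\ell=A$ on $[0,1]$ and $\ell=2Av$ beyond, and suppose that $y>\ell$ somewhere. By (B.2), $\Omega'<0$ for $x>1$. At $x=1$, $\Omega$ jumps by $g-k(1-)-A/4$. This is negative, because
$$g-k(1-)\le2(g-1)e^{-4g/3}<0.146.$$
So the point $x_1$ of Lemma 3(b) lies in $(0,1)$. There $\Omega$ is concave by (iii), so it increases on $[0,x_1]$ to the value $E$. Eq. (2.7), with (ii) and $y\ge0$, gives
$$A<2\int_0^{x_1}\cosh^2(gx)\,e^{-Ax}(\bar E-\Omega)_+\,dx.\tag{B.3}$$
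We show that this is false in each case.

In case I, $x_1<0.7$. Indeed, at $x=0.7$ we have $\chi^2>3$. Thus $j=g^2-k^2$ lies in $[0,1]$ and $k^2\ge1+2j$, so
$$\Omega'(0.7)\le0.67j-0.84\sqrt{1+2j}+0.62<0.$$
The last inequality need only be checked at $j=0,1$, by convexity.

In cases I and II, put $D=(\bar E-\Omega)_+$. Replace the weight in (B.3) by $u=\cosh^2(\bar gx)e^{-Ax}$, where $\bar g=2$ and $3$ respectively. By (i), $\bar E-\Omega$ is convex in $g^2$. It therefore suffices to consider the two endpoints of each range of $g$.

In case III, put $\varepsilon=3/g$, $x=\varepsilon\xi$, $D=\varepsilon(\bar E-\Omega)_+$ and $u=\cosh^23\xi$. For $\xi\le0.3$ and $t_0=\tanh(3\xi-\xi^3)$,
$$\varepsilon k\ge3t_0+\frac{3\varepsilon(1-t_0^2)}{3+t_0},\qquad s\ge1-\xi^2.$$
Also $\varepsilon(v^2+Av)$ is concave in $\varepsilon$, so it lies below its tangent at $\varepsilon=1$. Thus $\varepsilon(\bar E-\Omega)$ is bounded above by an affine function of $\varepsilon$. At $\varepsilon=1$ this function equals $\bar E-\Omega$ for $g=3$. At $\varepsilon=0$ it equals
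$$3-3t_0\big(1+A(1-\xi^2)\big)+\frac{2\xi}{(1+\xi)^3}+\frac{A\xi}{(1+\xi)^2}.$$
We take the larger of these two values.

Table 2 lists the resulting numbers, with $k$ rounded down and $u,D$ rounded up. In cases II and III, $\Omega>\bar E$ at the last listed node, so $x_1$ precedes that node. Both $D$ and $u$ are convex in the coordinate and lie below their chords. Hence the right side of (B.3) is at most the larger, over the relevant rows, of
$$\Sigma=\frac1{30}\sum_i\big[(2D_i+D_{i+1})u_i+(D_i+2D_{i+1})u_{i+1}\big].$$

**Table 2.** Values used in (B.3)

| $x$ or $\xi$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | $\Sigma\le$ |
|---|---|---|---|---|---|---|---|---|---|
| $k$, $g=2$ | 1 | 1.2686 | 1.4740 | 1.6229 | 1.7268 | 1.7976 | 1.8449 | 1.8758 | |
| $k$, $g=3$ | 1 | 1.7060 | 2.2036 | 2.5185 | 2.7058 | 2.8141 | | | |
| I: $u$ | 1 | 0.98 | 1.04 | 1.18 | 1.41 | 1.77 | 2.29 | 3.04 | |
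| I: $D$, $g=1$ | 0.76 | 0.54 | 0.38 | 0.27 | 0.20 | 0.16 | 0.15 | 0.16 | 0.557 |
| I: $D$, $g=2$ | 1.67 | 1.02 | 0.54 | 0.22 | 0.01 | 0 | 0 | 0 | 0.538 |
| II: $u$ | 1 | 1.02 | 1.22 | 1.66 | 2.46 | | | | |
| II: $D$, $g=2$ | 1.74 | 1.04 | 0.54 | 0.20 | 0 | | | | 0.599 |
| II: $D$, $g=3$ | 2.89 | 1.45 | 0.46 | 0 | 0 | | | | 0.712 |
| III: $u$ | 1 | 1.10 | 1.41 | 2.06 | | | | | |
| III: $D$ | 3.12 | 1.61 | 0.51 | 0 | | | | | 0.838 |

In every case $\Sigma<A$, contradicting (B.3). Therefore $0\le y\le A$.

**The function $\phi_*$.** Use the units of (A.3) and take $\ell=A=0.6$. Since $y\ge0$ and $-b\le\frac16$, we have $\rho\le1$. If $y>A$ somewhere, integration by parts in (2.7) gives
$$A<2\int_0^{x_1}z\,(\Omega')_+\,dz.\tag{B.4}$$
But
$$\Omega'\le(1+1.6\delta^2)\nu^2-1.2z\le(1-1.2z)_++(1.6-2z)_+.$$
So the right side of (B.4) is at most $0.573$, a contradiction.

**The range $1/5\le g<1$.** Put $B=-\psi'/\psi=b+y$. The inequality $y\ge0$ for $\phi_*$ says that $B\ge g/(1+gx)-gs$. Hence, for $\phi_{ev}$,
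$$y\ge s(k-g)+\frac g{1+gx}-v.$$
For $x>1$ this is at least $1/(5+x)-v\ge-\frac13$.

For $x\le1$, substitute $k\ge\max(g,v)$. The resulting bound is concave in $g$ for $g\le v$ and increasing for $g\ge v$. Its values at $g=\frac15$ and $g=v$ are
$$-x^2\big(v-\tfrac15\big)-\frac x{25+5x},\qquad\frac1{1+2x}-v.$$
Both are at least $-\frac13$. Thus $y\ge-\frac13$ everywhere.

For the upper bound, take $\ell=A=0.42$ and suppose that $y>A$ somewhere. The point $x_1$ cannot be 1, where $\Omega$ jumps down.

If $x_1>1$, the condition $\Omega'(x_1)\ge0$ reads $2Agx_1\le2v^3+Av^2$. It implies $g<0.43$ and $v^2+Av\ge2Ag$. Therefore
$$\Omega(x_1)\le g-2Ag-\tfrac12A^2<0<E,$$
which is impossible.

If $x_1<1$, the inequalities $-b\le\frac16$ and $-B\le\frac16$ give $\rho\le1$, so (B.4) holds with $z=x$. Since $k'\le0$ and $k\ge v$,
$$\Omega'\le2v^3+0.42v^2-0.71xv,$$
and the right side is nonnegative on $[0,1]$. So (B.4) gives
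$$0.42<\tfrac12-0.58\big(\ln2-\tfrac12\big)<0.39,$$
again impossible. Hence $|y|\le0.42$.

**The range $1/20\le g\le1/5$.** For any $c>0$ we have $g^2(x^2-1)^2\ge c^2(x^2-1)-c^4/(4g^2)$. Comparison with a harmonic oscillator gives
$$2E\ge c-c^2-\frac{c^4}{4g^2}.$$
Take $c=0.12$ at $g=1/20$, and $c=0.3$ at $g=1/5$. Since $E$ is concave in $g^2$, it follows that $2E-g^2\ge0.08$ throughout the range. The trial function $e^{-x^2/4}$ gives $E\le\frac18+g^2\le0.165$.

From $B'=B^2+2E-g^2s^2$ and $B(0)=0$ we now obtain, on $[0,1]$,
$$0.08x\le B\le\sqrt{0.33}\,\tan\big(\sqrt{0.33}\,x\big)\le0.372x.$$
By (ii) and (iv), $-0.04x\le b\le x/2$. Hence $|y|=|B-b|\le0.42x$ on $[0,1]$.

For $x>1$, use (B.2). With $c=-0.84$, $\Omega$ is increasing, so Lemma 3(a) gives $y\ge-0.84v$. With $c=0.84$, we have $\Omega\le0<E$. This follows from the last term of (B.2) when $x\le2.2$, and from the second term when $x\ge2.2$. Lemma 3(b) then gives $y\le0.84v$.

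This completes the proof of (3.4) and of Table 1.
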